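\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\E{\mathcal E}\def\Nq{\mathcal N_Q}\def\Om{\Omega}\def\al{\alpha}
\DeclareMathOperator{\dist}{dist}

\title{Optimal recovery of cartoon-like images\\ from Fourier and binary samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Cartoon-like functions, which are $C^2$ apart from a jump along a $C^2$ curve, are the standard model for images with edges. Wavelet-based compressed sensing recovers them from $m$ Fourier samples with $L^2$ error about $m^{-1/2}$, whereas their best $m$-term approximation by curvelets has error about $m^{-1}$. In this paper we determine what Fourier and binary (Walsh) sampling can achieve. For both, the smallest worst-case error over all sets of $m$ samples and all decoders, at noise level $\eta$, is
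\[
m^{-1}+\eta^{2/5}m^{-1/5}+\eta^{1/2}m^{-1/8}+\eta
\]
up to constants, with no logarithmic factors. Without noise, these samples are therefore as good as arbitrary linear measurements. We obtain the corresponding formula for every smoothness $1<\al\le2$. For Fourier sampling and every $\al>1$, we give a polynomial-time decoder whose rate is arbitrarily close to the optimal $m^{-\al/2}$. We also prove that no Fourier recovery guarantee with the usual linear robustness to noise can improve on the exponent $1/2$, whichever dictionary is used.
\end{abstract}

\paragraph*{Keywords:} Infinite-dimensional compressed sensing, uniform recovery, cartoon-like images, Fourier sampling, Walsh sampling, optimal recovery

\paragraph*{Mathematics Subject Classification (2020):} 94A20, 41A46, 42C10, 94A08

\section{Introduction}

Compressed sensing \cite{CRT,Don06} suggests that the number of measurements needed to recover an image should be comparable to the number of parameters needed to describe it. In imaging, however, the measurements are dictated by the hardware. Magnetic resonance imaging produces Fourier coefficients, and many optical devices produce inner products with binary patterns such as Walsh functions. Only the choice of which coefficients to acquire is free.

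Multilevel random subsampling \cite{AHPR} was designed for this situation. Adcock, Antun and Hansen \cite{AAH} proved uniform recovery guarantees for it in infinite dimensions, and applied them to Walsh sampling with wavelet reconstruction. Their results bound the error in terms of a best approximation error in a given basis. They leave open the question behind such guarantees: \emph{how accurately can an image with edges be recovered from $m$ Fourier or Walsh samples?}

The usual benchmark is the class of cartoon-like images \cite{Don01,CD}. When the edge and the two smooth pieces are $C^\al$, the optimal error with $m$ parameters has order $m^{-\al/2}$. Wavelets give only $m^{-1/2}$, however large $\al$ is.

\subsection{Main results}

Our first result, Theorem \ref{t:main}, answers the question for $1<\al\le2$. For Fourier and for Walsh sampling, the minimax error with $m$ samples and noise of $\ell^2$-norm at most $\eta\le1$ has the exact order
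\begin{equation}\label{e:rate}
m^{-\al/2}+(\eta^2/m)^{\al/(4\al+2)}+\eta^{1/2}m^{-1/8}+\eta .
\end{equation}
The first term cannot be improved by any $m$ linear functionals. The rate is attained by a multilevel random scheme together with a deterministic frame of high frequencies.

The proof uses no directional dictionary. Two images with the same samples differ mainly on a thin sliver between their edges. The $L^2$-norm of that sliver lives at frequencies far above those sampled. Its squared norm, though, is controlled by its mass, and the mass is visible at the sampled frequencies.

Two further results concern Fourier sampling. Theorem \ref{t:nogo} shows that a nonlinear dependence on the noise is unavoidable. Under the normalization of \cite{AAH}, an error bound of the form $\sigma+D\|e\|_2$ forces $\sigma\gtrsim D^{-2}m^{-1/2}$. Theorem \ref{t:alg} treats all $\al>1$. It shows that multilevel random samples, decoded by $\ell^1$-minimization and a local fit, give the rate $m^{-\al/2+\epsilon}$ in polynomial time. The decoder attaining the exact order \eqref{e:rate} is a consistent fit from the class, and we do not claim that it is efficient.

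The paper is organized as follows. Section \ref{s:model} describes the model and earlier work. Section \ref{s:main} presents the sampling scheme and the main theorem, and Section \ref{s:fourier} the two further results. The proofs are in Sections \ref{s:proof1} and \ref{s:proof2}.

\section{Cartoon-like images and sparse recovery}\label{s:model}

\subsection{Notation}
We identify $[0,1)^2$ with the torus $\T^2$. We write $\|\cdot\|$ for the $L^2$- or $\ell^2$-norm, $e(t)=e^{2\pi it}$, and $D(x,r)$ for a disc. For $\al>1$ put $k=\lceil\al\rceil-1$. Then $C^\al$ consists of the functions whose derivatives of order $k$ are H\"older continuous with exponent $\al-k$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\al$ and the constant $A$ below, unless stated otherwise.

\subsection{Image and measurement model}
\begin{definition}[Cartoon-like images]
An open set $B\subset\T^2$ is \emph{regular} if each $y\in\partial B$ is the origin of orthonormal coordinates $(s,t)$ in which $B$ agrees with $\{t>\gamma(s)\}$ on $D(y,1/A)$, where $\gamma(0)=\gamma'(0)=0$ and $\|\gamma\|_{C^\al}\le A$. The class $\E^\al$ consists of the real functions
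\[
f=f_0+f_11_B,\qquad \|f_0\|_{C^\al(\T^2)},\ \|f_1\|_{C^\al(\T^2)}\le1,\quad B\text{ regular}.
\]
\end{definition}
The edge may contain straight pieces, and the jump may vanish anywhere. Corners, and arcs that approach each other arbitrarily closely, are excluded. Fix a smooth convex set $B_0$ of diameter less than $1/2$ whose boundary contains a segment. We take $A$ large enough that rigid motions and small $C^\al$ perturbations of $B_0$, and of the disc of radius $1/4$, are regular. If $\Gamma$ is the union of two regular boundaries and $Q$ is a square of side $r\le1$, then
\begin{equation}\label{e:area}
|\{x\in Q:\dist(x,\Gamma)\le t\}|\lesssim rt,\qquad t>0.
\end{equation}

The sampling basis is either the Fourier basis $e(\xi\cdot x)$, $\xi\in\Z^2$, or the Walsh basis $w_{\xi_1}(x_1)w_{\xi_2}(x_2)$, $\xi\in\Z_+^2$. The Walsh functions are the finite products of the functions $(-1)^{d}$, where $d$ is a binary digit of a coordinate. Those with $\xi\in[0,2^j)^2$ involve only the first $j$ digits. For a set $\Om$ of indices, $U_\Om f$ denotes the vector of the corresponding coefficients of $f$. We study
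\[
E(m,\eta)=\inf_{|\Om|\le m}\ \inf_{\mathcal D}\ \sup_{f\in\E^\al,\ \|e\|\le\eta}\|f-\mathcal D(U_\Om f+e)\|,
\]
where $\mathcal D$ ranges over all maps into $L^2$.

\subsection{Earlier guarantees}
We need only the following facts from compressed sensing. Sharper logarithmic factors are now known \cite{BIK}, but they play no role here.

\begin{theorem}[\cite{RV}, {\cite[Thm.\ 4.1]{Dirksen}}]\label{t:rip}
Let $F$ be an $M\times M$ unitary matrix with entries of modulus $M^{-1/2}$. Form $F_\Om$ by keeping each row independently with probability $p$, where $pM\ge Cs\log^4(2M)$. With probability at least $1-1/M$, at most $2pM$ rows are kept and $\frac12\|z\|^2\le p^{-1}\|F_\Om z\|^2\le\frac32\|z\|^2$ for all $2s$-sparse $z$.
\end{theorem}
On this event, since $\|F_\Om\|\le1$, every $z$ and every index set $S$ with $|S|\le s$ satisfy
\begin{equation}\label{e:rip}
\|z\|\lesssim p^{-1/2}\big(\|F_\Om z\|+\|z_{S^c}\|\big).
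\end{equation}
Moreover, if $\|z_{S^c}\|\le\tau$, then any minimizer of $\|\zeta\|_1$ subject to $\|F_\Om(\zeta-z)\|\le\tau$ is within $O(p^{-1/2}\tau)$ of $z$ \cite[Thm.\ 6.12]{FR}.

Fourier samples are known to give near-optimal rates for piecewise smooth functions of one variable \cite{ABK}, and for Besov classes and functions of bounded variation \cite{Siegel}. For total variation minimization see \cite{KW,ADX}. Applied to $\E^\al$, these approaches have the wavelet rate $m^{-1/2}$, up to logarithms.

\subsection{Shortcomings}
For $\al=2$, curvelets \cite{CD} and shearlets \cite{GL} have $m$-term error $m^{-1}$ up to logarithms. Donoho \cite{Don06} transferred this rate to specially designed measurements. For Fourier samples, the closest earlier result is that of Kutyniok and Lim \cite{KL}. They use shearlets to approach the exponent $1$ on a subclass whose edges have non-vanishing curvature. The sample complexities of wavelets and shearlets are compared in \cite{AFG}. We know of no result with the optimal exponent for the whole class, for Walsh sampling, or for $\al>2$.

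A better dictionary does not by itself close this gap. A straight edge has its spectrum near a line, and $m$ samples cannot meet every such line at frequencies much larger than $m$. Yet a reconstruction with error $m^{-\al/2}$ must be accurate up to frequency $m^\al$.

Our proof draws on ideas from other fields. The local estimate in Lemma \ref{l:local} extends the stability of half-plane reconstruction from cell averages \cite{CDMS}. Locating a jump from a high frequency and its multiples is the decimation of \cite{Batenkov}. We suppress distant edges with an annihilating filter, as in \cite{OJ}. The local fits in Theorem \ref{t:alg} are of wedgelet and surflet type \cite{Don99,CWBB}. The perturbations in the second lower bound of Section \ref{s:end} are standard in edge estimation \cite{KT}.

\section{Optimal recovery from Fourier and Walsh samples}\label{s:main}

\subsection{Setup}
In this section $1<\al\le2$ and $\kappa=(\al-1)/40$. Let $n$ and $N$ be powers of two with $n$ large and $n\le N\le n^2$. Put
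\[
h=1/N,\qquad W=n^2/N,
\]
and let $R_1$ be the largest power of two not exceeding $\min\{N,n^{2-6\kappa}\}$. The letter $R$ always denotes a power of two.

In the Fourier case, let $\Lambda_R=\Z^2\cap[-R,R)^2$ and let $S_R$ be the operator with multiplier $\varphi(\xi/R)$. Here $0\le\varphi\le1$ is smooth and even, is supported in $(-1,1)^2$, and equals $1$ on $[-\frac12,\frac12]^2$. In the Walsh case, let $\Lambda_R=\Z^2\cap[0,R)^2$ and let $S_R$ average over the dyadic squares of side $1/R$. In both cases $\Delta_R=S_R-S_{R/2}$.

\subsection{The sampling scheme}
Let $V$ be a sufficiently large power of two, depending only on $\al$ and $A$. The set $\Om=\Om_{n,N}$ has three parts.

\begin{enumerate}
\item[(S1)] \emph{Saturated level.} Take all of $\Lambda_n$.
\item[(S2)] \emph{Random levels.} For $n<R\le R_1$, let $p_R=(n/R)^{2+2\kappa}$. In the Fourier case, take each element of $\Lambda_R$ independently with probability $p_R$. In the Walsh case, select each element of $\Lambda_{R/4}$ independently with probability $p_R$. Take its products with the $16$ Walsh functions that involve only the digits in positions $\log_2R-1$ and $\log_2R$.
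\item[(S3)] \emph{Frame.} In the Fourier case, take all $(\xi_1,j\xi-v)$ with
\[
|\xi_1|\le17N,\qquad j\in\{1,2\},\qquad N\le\xi<N+W,\qquad 0\le v\le V.
\]
In the Walsh case, take all functions that involve only the first $\log_2N+8$ digits of $x_1$, the first $\log_2\max\{W,V\}$ digits of $x_2$, and the three digits of $x_2$ following position $\log_2N$. In both cases add the same set with the coordinates exchanged.
\end{enumerate}

At level $R$ we apply Theorem \ref{t:rip} with $M\asymp R^2$ and $s\asymp R^{1+\kappa}$. This is allowed because $p_RR^2\ge n^{2-2\kappa}$ and $R^{1+\kappa}\le n^{2-4\kappa}$. We call $\Om$ \emph{admissible} if the conclusion holds at every level, which has probability $1-O(n^{-2})$. An admissible set has size
\[
|\Om|\lesssim n^2+\sum_{R>n}n^2(n/R)^{2\kappa}+NW\lesssim n^2.
\]

\subsection{The difference of two images}
Let $f=f_0+f_11_B$ and $g=g_0+g_11_{\tilde B}$ belong to $\E^\al$. Put
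\[
u=f-g,\qquad\Gamma=\partial B\cup\partial\tilde B,\qquad\eta=\|U_\Om u\|.
\]
The sets $B$ and $\tilde B$ divide $\T^2\setminus\Gamma$ into at most four \emph{regions}. On each region, $u$ agrees with a function of bounded $C^\al(\T^2)$-norm. Fix $r_0\le1/(100A)$ so small that, for every point $y$ of a regular boundary, the normal turns by less than $10^{-3}$ within $D(y,30r_0)$.

\begin{definition}[Thin points]\label{d:thin}
A point $x$ is \emph{$r$-thin} if the following holds, possibly after exchanging the coordinates. In the box $\{|y_1-x_1|<r_0,\ |y_2-x_2|<10r_0\}$, the sets $\partial B$ and $\partial\tilde B$ are graphs $y_2=\gamma(y_1)$ and $y_2=\tilde\gamma(y_1)$ with slopes at most $2$ in modulus. The number $x_2$ lies between $\gamma(x_1)$ and $\tilde\gamma(x_1)$, and $|\gamma(x_1)-\tilde\gamma(x_1)|\le8r$.
\end{definition}

The next two propositions describe what the random levels and the frame measure.

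\begin{proposition}\label{p:bands}
If $\Om$ is admissible, then $\|S_nu\|\le\eta$ and
\[
\|\Delta_Ru\|\lesssim(R/n)^{1+\kappa}(R^{-\al}+\eta),\qquad n<R\le R_1.
\]
\end{proposition}

\begin{proposition}\label{p:thin}
The set $T$ of $(h/1000)$-thin points satisfies $\int_T|f_1|\lesssim h^\al+\eta/\sqrt W$.
\end{proposition}

\subsection{Overall recovery guarantee}

\begin{theorem}\label{t:stab}
Let $1<\al\le2$ and let $\Om=\Om_{n,N}$ be admissible. For all $f,g\in\E^\al$,
\[
\|f-g\|^2\lesssim N^{-\al}+\frac{\sqrt N}{n}\,\|U_\Om(f-g)\|+\Big(\frac Nn\Big)^{1+\al}\|U_\Om(f-g)\|^2 .
\]
\end{theorem}

Optimizing $N$, and proving matching lower bounds, gives the main result.

\begin{theorem}\label{t:main}
Let $1<\al\le2$. For Fourier and for Walsh sampling, all $m\ge1$ and all $0\le\eta\le1$,
\[
E(m,\eta)\asymp m^{-\al/2}+(\eta^2/m)^{\al/(4\al+2)}+\eta^{1/2}m^{-1/8}+\eta .
\]
For large $m$, the upper bound is attained by any admissible $\Om_{n,N}$ with suitable $n\asymp\sqrt m$ and $N=N(m,\eta)$, and by any decoder that returns an element of $\E^\al$ fitting the data to within $\eta$. The lower bound $m^{-\al/2}$ holds for arbitrary linear measurements.
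\end{theorem}

Without noise we take $N=n^2$. The Fourier frame then consists of a bounded number of line segments, and no frequency beyond $O(m)$ is sampled.

\section{Further guarantees for Fourier sampling}\label{s:fourier}

In this section $\al>1$ is arbitrary.

\subsection{The limit of linear robustness}
Guarantees derived from a restricted isometry or robust null space property are linear in the noise, once the samples are rescaled. In \cite{AAH}, a sample from a level of density $p$ is multiplied by $p^{-1/2}$. On dyadic levels, the weights $a_\xi=1/p$ satisfy the hypothesis below.

\begin{theorem}\label{t:nogo}
Let $\Om\subset\Z^2$ with $|\Om|\le m$, and let $a_\xi\ge0$ satisfy $\sum_{\xi\in\Om,\,|\xi|\le t}a_\xi\lesssim t^2$ for $t\ge1$. Put $Hf=(\sqrt{a_\xi}\hat f(\xi))_{\xi\in\Om}$. Suppose that $D\ge1$ and that a map $\mathcal D$ satisfies
\[
\|f-\mathcal D(Hf+e)\|\le\sigma+D\|e\|\qquad\text{for all }f\in\E^\al\text{ and all }e.
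\]
Then $\sigma\gtrsim D^{-2}m^{-1/2}$.
\end{theorem}

Hence, if $D$ is at most polylogarithmic in $m$, no choice of sampling pattern, dictionary and decoder improves the wavelet exponent on $\E^\al$.

\subsection{A polynomial-time decoder for every smoothness}

\begin{theorem}\label{t:alg}
Let $\al>1$ and $\epsilon>0$. There are a random set of at most $m$ frequencies, of the form (S1)--(S2), and a decoder running in time polynomial in $m$, with the following property. With probability $1-O(1/m)$, every $f\in\E^\al$ is recovered from its exact samples with $L^2$ error $O(m^{-\al/2+\epsilon})$. The constants and the degree of the polynomial may depend on $\al$, $A$ and $\epsilon$.
\end{theorem}

The exponent $\al/2$ is optimal, by the first lower bound in Section \ref{s:end}.

\section{Proof of results in Section \ref{s:main}}\label{s:proof1}

\subsection{Local structure}
The two lemmas in this subsection hold for all $\al>1$. They use the hypotheses on $f$ and $g$ only in a fixed neighbourhood of the point or square considered.

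\begin{lemma}\label{l:geom}
Let $r\le r_0/101$. If $x\notin\Gamma$ is not $r$-thin, then $D(x,101r)$ contains a disc of radius $r$ that lies in the same region as $x$.
\end{lemma}
\begin{proof}
Suppose $\dist(x,\partial B)\le r_0$. Let $\nu$ be the unit normal at a nearest point of $\partial B$, directed towards $x$. Every point $x+v$ with $|v|\le r_0$ and $v\cdot\nu\ge|v|/100$ lies on the same side of $\partial B$ as $x$. If $\dist(x,\partial B)>r_0$, this holds for any unit vector $\nu$. Define $\tilde\nu$ in the same way, taking $\nu=\tilde\nu$ if either choice is free.

If the angle between $\nu$ and $-\tilde\nu$ is at least $1/10$, then the unit bisector $b$ of $\nu$ and $\tilde\nu$ satisfies $b\cdot\nu=b\cdot\tilde\nu\ge\sin(1/20)$. The disc $D(x+100rb,r)$ lies in both cones.

Otherwise, order the coordinates so that $|\nu_2|\ge|\nu_1|$. Both boundaries are then graphs with slopes at most $2$ in the box of Definition \ref{d:thin}. Since $\nu_2\tilde\nu_2<0$, the point $x$ lies between them. As $x$ is not thin, their vertical gap at $x_1$ exceeds $8r$. Moving $x$ vertically by at most $4r$ gives a point at vertical distance at least $4r$ from both graphs. The disc of radius $r$ about this point lies between them.
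\end{proof}

We use the following notation in the box of a thin point. Put $\delta=\tilde\gamma-\gamma$. By regularity, $\gamma$ and $\tilde\gamma$ have bounded $C^\al$-norms. Let $u^+$ and $u^-$ be the smooth functions that agree with $u$ above and below both graphs, respectively. Let $q=\pm f_1$ and $\tilde q=\pm g_1$ be the functions added to $u$ on crossing $\gamma$ and $\tilde\gamma$ upwards. Then $u^+-u^-=q+\tilde q$, and
\begin{equation}\label{e:between}
u=u^-+q\quad\text{if }\gamma<y_2<\tilde\gamma,\qquad
u=u^+-q\quad\text{if }\tilde\gamma<y_2<\gamma.
\end{equation}

For a dyadic square $Q=y_Q+\rho[0,1)^2$ with $\rho$ sufficiently small, put $Q^*=y_Q+\rho[-200,200)^2$ and $\phi_Q(y)=\phi((y-y_Q)/\rho)$.

\begin{lemma}\label{l:local}
There is a finite set $\Phi\subset C_c^\infty((-200,200)^2)$ with the following property. Put $\Nq(v)=\rho^{-2}\sum_{\phi\in\Phi}|\int v\phi_Q|$. Let $v=u-P$, where $P$ is a polynomial of degree at most $k$ with $|P|\lesssim1$ on $Q^*$. Then:
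\begin{enumerate}
\item[(i)] $\|v\|_{L^\infty(Q)}\lesssim\Nq(v)+\rho^\al$ if $Q$ contains no $\rho$-thin point;
\item[(ii)] $\rho^{-2}\int_Q|v|^2\lesssim\Nq(v)+\rho^{\al-1}$;
\item[(iii)] $\rho^{-2}\int_Q|v|\lesssim\Nq(v)+\rho^{\al-1}$ if $\al\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Rescale so that $Q=[0,1)^2$. Choose a nonnegative bump inside each square of the grid of mesh $1/2$ in $Q^*$. Add the function $\psi(y_1)\chi(y_2)$ and its transpose. Here $\psi\ge0$ is supported in $[-1,2]$ and positive on $[0,1]$, while $\chi=1$ on $[-14,14]$. Let $\Phi$ consist of these functions multiplied by all monomials up to a sufficiently large fixed degree.

On each region, $v$ agrees with a smooth function that equals a polynomial of degree at most $k$ plus $O(\rho^\al)$ on $Q^*$. Put $\mu=\Nq(v)+\rho^\al$ and note that $\mu\lesssim1$. If the region contains a unit disc in $Q^*$, it contains the support of a bump. By equivalence of norms on polynomials, its smooth function is then $O(\mu)$ on all of $Q^*$. With Lemma \ref{l:geom} this proves (i), and it proves (ii) and (iii) when $Q$ has no thin point.

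Now let $Q$ contain a thin point. The regions above and below both graphs contain unit discs in $Q^*$. So, by \eqref{e:between}, $v=O(\mu)$ there, and $v=q\operatorname{sgn}\delta+O(\mu)$ between the graphs. Over $[-1,2]$, both graphs lie in $[-13,13]$.

Let $q_0,\gamma_0,\tilde\gamma_0$ be Taylor polynomials of degree $k$. In the rescaled coordinates their errors are $O(\rho^\al)$, $O(\rho^{\al-1})$ and $O(\rho^{\al-1})$. For $j\in\{0,1\}$,
\[
G_j(y_1)=\int_{\gamma_0(y_1)}^{\tilde\gamma_0(y_1)}q_0^{\,j+1}\,dy_2
\]
is a polynomial of bounded degree. If it is nonzero, test $v$ against $\psi\chi q_0^{\,j}G_j/\|G_j\|_{L^\infty[0,1]}$, which is a combination of elements of $\Phi$ with bounded coefficients. This gives
\[
\|G_j\|_{L^\infty[0,1]}\lesssim\frac{\int\psi G_j^2}{\|G_j\|_{L^\infty[0,1]}}\lesssim\mu+\rho^{\al-1}.
\]
The integral of $q^2$ over the vertical segment between the graphs is $|G_1|+O(\rho^{\al-1})$, which proves (ii). Since $q$ varies by $O(\rho)$ on $Q^*$, the integral of $|q|$ over that segment is $|G_0|+O(\rho+\rho^{\al-1})$. This proves (iii).
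\end{proof}

\subsection{Proof of Proposition \ref{p:bands}}
The first claim follows from (S1). Put $e_R=(R/n)^{1+\kappa}(R^{-\al}+\eta)$.

\emph{Fourier case.} Let $z$ list the values of $\Delta_Ru/(2R)$ on the grid of mesh $1/(2R)$. The unitary discrete Fourier transform of $z$ lists the Fourier coefficients of $\Delta_Ru$, and its sampled part has norm at most $\eta$. The kernel of $\Delta_R$ decays rapidly and has vanishing moments. Hence $|\Delta_Ru|\lesssim R^{-\al}$ at distance at least $R^{\kappa-1}$ from $\Gamma$. By \eqref{e:area}, the remaining grid points form a set $S$ of size $O(R^{1+\kappa})$. Thus $\|z_{S^c}\|\lesssim R^{-\al}$, and \eqref{e:rip} gives $\|\Delta_Ru\|=\|z\|\lesssim e_R$.

\emph{Walsh case.} On each dyadic square of side $4/R$, decompose $S_Ru$ orthogonally as $S_R\ell+D_Ru$, with $\ell$ affine. Fix an orthonormal basis of the $13$-dimensional space in which $D_Ru$ lies, the same on every square. For one basis element, let $z$ list its coefficients over all the squares.

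Each entry of the Walsh--Hadamard transform of $z$ is a unit-norm combination of the $16$ Walsh coefficients of $u$ grouped together in (S2). So its sampled part has norm at most $\eta$. Only $O(R)$ squares meet $\Gamma$, and the other entries of $z$ are $O(R^{-1-\al})$. By \eqref{e:rip}, $\|D_Ru\|\lesssim e_R$.

For affine $\ell$ we have $\|\Delta_R\ell\|=\frac12\|\Delta_{R/2}\ell\|$ on each square. Therefore
\[
\|\Delta_Ru\|\le\tfrac12\|\Delta_{R/2}u\|+\tfrac32\|D_Ru\|.
\]
Since $\|\Delta_nu\|\le\eta$ and $e_{R/2}\le2^{1-\kappa}e_R$, induction gives $\|\Delta_Ru\|\lesssim e_R$.\qed

\subsection{Proof of Proposition \ref{p:thin}}
Take $V\ge4/r_0$ and put $r_1=r_0/1000$. Divide $\T^2$ into a bounded number of squares of side at most $r_1$. For each square and each ordering of the coordinates, choose a point $x\in T$ in the square that is thin for this ordering, if one exists. The other such points in the square lie between the same two graphs, in columns where $|\delta|\le h/100$.

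Put $I=[x_1-r_1,x_1+r_1]$, and let $a(y_1)=q(y_1,\gamma(y_1))$ and $\tilde a(y_1)=\tilde q(y_1,\tilde\gamma(y_1))$. At the points in question, $|f_1|=|a|+O(h)$. It therefore suffices to prove
\begin{equation}\label{e:goal}
\int_{I\cap\{|\delta|\le h/100\}}|a\delta|\,dy_1\lesssim h^\al+\eta/\sqrt W.
\end{equation}

Both cases use one identity. Let $\Theta=O(h)$ be Lipschitz and periodic, with period at most $h$ and mean zero. Let $v$ be piecewise $C^\al$, with bounded norm, on an interval $J$ of length at most $1$. Suppose that $v$ has at most two break points $t_i$, with jumps $[v](t_i)$, and that $v\Theta$ vanishes at the ends of $J$. Then
\begin{equation}\label{e:parts}
\int_Jv\Theta'=-\sum_i[v](t_i)\Theta(t_i)+O(h^\al).
\end{equation}
Indeed, integration by parts leaves the term $\int v'\Theta$. A full period without a break point contributes $O(h^{1+\al})$ to it, and each of the boundedly many other pieces contributes $O(h^2)$.

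\paragraph{Walsh case.}
Let $u_\Om$ be the orthogonal projection of $u$ onto the sampled functions, so that $\|u_\Om\|=\eta$. Let $I'$ be a dyadic interval of length $h/256$ that contains a point $y_1'\in I$ with $|\delta(y_1')|\le h/100$. Let $I''$ be the next such dyadic interval to its right, whatever the values of $\delta$ there. Over $I'\cup I''$, both graphs stay within $h/16$ of $t_0=\gamma(y_1')$.

Choose a bounded $h$-periodic function $\omega$, constant on each dyadic interval of length $h/8$, such that
\[
\omega=1\text{ on }(t_0-h/16,\,t_0+h/16),\qquad\int_0^h\omega=\int_0^ht\,\omega(t)\,dt=0.
\]
The first condition fixes at most two of the eight values, and two further values take care of the moments. Then $\Theta(t)=\int_0^t\omega$ has mean zero and vanishes on $h\Z$. Let $J$ consist of three consecutive dyadic intervals of length $1/\max\{W,V\}$, with $t_0$ in the middle one. For $y_1\in I'\cup I''$, \eqref{e:parts} gives
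\begin{equation}\label{e:column}
\int_Ju(y_1,t)\omega(t)\,dt=-a\Theta(\gamma)-\tilde a\Theta(\tilde\gamma)+O(h^\al)
=a\delta+O(h|a+\tilde a|+h^\al).
\end{equation}
By (S3), $1_{I'}(y_1)1_J(y_2)\omega(y_2)$ lies in the span of the sampled functions. The integral of the left side of \eqref{e:column} over $I'$ is therefore $O(\sqrt{h/W}\,\|u_\Om\|_{L^2(I'\times\T)})$. The same holds for $I''$.

Next we bound $a+\tilde a=(u^+-u^-)(y_1,t_0)+O(h)$. Within distance $C/n$ of $(y_1,t_0)$ there is a $2\times2$ block of dyadic squares of side $1/n$ above both graphs, and another below them. By (S1), $u$ and $u_\Om$ have the same averages on these squares. The four averages control an affine function, and $u^\pm$ are affine up to $O(n^{-\al})$ at this scale. Hence
\[
|a+\tilde a|\lesssim h+n^{-\al}+n\beta(y_1),\qquad
\beta(y_1)=\|u_\Om\|_{L^2(\{z:\,|z_1-y_1|\le C/n\})},
\]
and $\int\beta^2\lesssim\eta^2/n$.

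Finally, $a\delta$ is affine up to $O(h^\al)$ on $I'\cup I''$, so
$\int_{I'}|a\delta|\lesssim|\int_{I'}a\delta|+|\int_{I''}a\delta|+h^{1+\al}$.
Summing over $I'$ and applying the Cauchy--Schwarz inequality bounds the left side of \eqref{e:goal} by a multiple of
\[
h^\al+\eta/\sqrt W+hn^{-\al}+h\sqrt n\,\eta .
\]
Since $n^{-2}\le h\le n^{-1}$ and $\al\le2$, we have $hn^{-\al}\le h^\al$ and $h\sqrt n\le W^{-1/2}$. This proves \eqref{e:goal}.

\paragraph{Fourier case.}
Here the sampled functions cannot be localized exactly in $y_2$, and we must remove the other edges that cross the same columns. Call a boundary point \emph{steep} if its unit normal has $|\nu_2|<1/40$. Write $F_\xi(y_1)=\int_\T F(y_1,t)e(-\xi t)\,dt$. Let $\mathcal L$ act in $y_1$ with multiplier $\varphi_1(h\xi_1)$, where $\varphi_1$ is smooth, equals $1$ on $[-8,8]$, and is supported in $[-16,16]$.

\begin{lemma}\label{l:steep}
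Suppose that $\|v\|_{C^\al}\lesssim1$ and that $v$ vanishes at every point of $\partial B$ that is not steep. Then $\|\mathcal L(v1_B)_\xi\|_{L^1}\lesssim h^\al$ for $N\le\xi\le4N$.
\end{lemma}
\begin{proof}
Let $\hat\Psi(\zeta)=\varphi_1(\zeta_1)\varphi_2(\zeta_2)$, where $\varphi_2$ is smooth, equals $1$ on $[1,4]$, and is supported in $[\frac12,5]$. Put $\Psi_h=h^{-2}\Psi(\cdot/h)$. Since $\mathcal LF_\xi=(\Psi_h*F)_\xi$, it suffices to bound $\Psi_h*(v1_B)$ in $L^1(\T^2)$. We lift all functions to $\R^2$.

Let $z\notin\overline B$, let $y$ be a nearest boundary point, and put $d=|z-y|$. Let $\Pi$ be the tangent half-plane to $B$ at $y$. Then $v(y)\,\Psi_h*1_\Pi=0$. Indeed, either $v(y)=0$, or $y$ is steep and $\hat\Psi$ vanishes on the line spanned by the normal.

The function $F=v1_B-v(y)1_\Pi$ vanishes on $D(z,d)$. By regularity, $\int_{D(z,t)}|F|\lesssim t^{1+\al}$ for all $t\ge d$. Summing over dyadic annuli gives
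\[
|\Psi_h*(v1_B)(z)|\lesssim h^{\al-1}(1+d/h)^{-2}.
\]
For $z\in B$, apply the same argument to the complement and use $\Psi_h*v=O(h^\al)$. Integrating with \eqref{e:area} completes the proof.
\end{proof}

Let $2I$ be the interval concentric with $I$ of twice the length. Consider the points of $\partial B$ and $\partial\tilde B$ in $2I\times\T$ that are not steep and lie outside the box of $x$. Each lies on a boundary arc that is a graph $\gamma_i$ over $2I$, with slope at most $50$ and bounded $C^\al$-norm. Two such arcs of the same boundary coincide if they come within $r_0$ of each other, so there are at most $V$ in total. They stay at distance at least $8r_0$ from $\gamma$ and $\tilde\gamma$.

Choose smooth cutoffs $\psi$ and $\chi$. Let $\psi(y_1)=1$ on $I$, with support inside $2I$. Let $\chi(y_2)=1$ for $|y_2-x_2|\le r_0$ and $\chi(y_2)=0$ for $|y_2-x_2|\ge2r_0$. Define
\[
p(y)=\psi(y_1)\prod_i\big(e(y_2)-e(\gamma_i(y_1))\big)=\sum_{v=0}^Vp_v(y_1)e(vy_2).
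\]
Then $\|p_v\|_{C^\al}\lesssim1$, and $|p(y_1,\gamma(y_1))|\gtrsim1$ on $I$. We estimate $\mathcal L(pu)_\xi$ in two ways, for $N\le\xi\le4N$.

First, by Jackson's theorem, $p_v$ is within $O(h^\al)$ of a trigonometric polynomial of degree at most $N$. Since $(pu)_\xi=\sum_vp_vu_{\xi-v}$, we obtain
\begin{equation}\label{e:data}
\|\mathcal L(pu)_\xi\|\lesssim h^\al+\sum_{v=0}^V\eta_{\xi-v},\qquad
\eta_l^2=\sum_{|\xi_1|\le17N}|\hat u(\xi_1,l)|^2.
\end{equation}

Second, $(1-\chi)p$ vanishes at every point of either boundary that is not steep. Lemma \ref{l:steep}, together with the bound $O(h^\al)$ for the smooth part, gives $\|\mathcal L((1-\chi)pu)_\xi\|_{L^1}\lesssim h^\al$. For the remaining part, \eqref{e:parts} gives
\[
(\chi pu)_\xi=\frac{b\,e(-\xi\gamma)+\tilde b\,e(-\xi\tilde\gamma)}{2\pi i\xi}+O(h^\al),
\qquad b=a\,p(\cdot,\gamma),\quad\tilde b=\tilde a\,p(\cdot,\tilde\gamma).
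\]
To apply $\mathcal L$ at a point of $I$, freeze $b$ and linearize $\gamma$ there. This changes $\mathcal L(b\,e(-\xi\gamma))$ by $O(h+\xi h^\al)=O(h^{\al-1})$. The resulting exponential has frequency of modulus at most $2\xi\le8N$, so it is reproduced by $\mathcal L$. The same applies to $\tilde b\,e(-\xi\tilde\gamma)$. Comparing with \eqref{e:data}, we find
\[
h\int_I|b+\tilde b\,e(-\xi\delta)|\,dy_1\lesssim h^\al+\sum_{v=0}^V\eta_{\xi-v}.
\]

Use this for $\xi$ and $2\xi$, where $N\le\xi<N+W$. With $z=e(-\xi\delta)$,
\[
b(1-z)=(b+\tilde bz^2)-z(b+\tilde bz).
\]
When $|\delta|\le h/100$, we have $|1-z|\ge4|\delta|/h$. Hence the left side of \eqref{e:goal} is at most a multiple of $h^\al+\sum_v(\eta_{\xi-v}+\eta_{2\xi-v})$. All the frequencies involved belong to (S3). Averaging over the $W$ values of $\xi$ and applying the Cauchy--Schwarz inequality proves \eqref{e:goal}.\qed

\subsection{Proof of Theorem \ref{t:stab}}
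Let $S=S_{R_1}$ and $\rho=K/R_1\ge h$, where the constant $K$ is a power of two chosen below. Call a dyadic square of side $\rho$ an \emph{edge square} if it contains a $\rho$-thin point. There are $O(1/\rho)$ edge squares. Put $\theta_Q=\rho^\al$ for these and $\theta_Q=\rho^{1+\al}$ for the others. With $b_Q=\rho\,\Nq(u)+\theta_Q$, Lemma \ref{l:local} gives
\begin{equation}\label{e:b}
\|u\|_{L^1(Q)}\lesssim\rho\,b_Q\ \text{ for all }Q,\qquad
\|u\|_{L^2(Q)}\lesssim b_Q\ \text{ if $Q$ is not an edge square}.
\end{equation}

\emph{Step 1: bounding $b_Q$ by $Su$.} For either basis and every $\phi\in\Phi$,
\[
|\phi_Q-S\phi_Q|(y)\lesssim K^{-1}(1+\dist(y,Q)/\rho)^{-4}.
\]
Since $S$ is self-adjoint, \eqref{e:b} yields
\[
b_Q\lesssim\|Su\|_{L^2(Q^*)}+\theta_Q+K^{-1}\sum_{Q'}(1+|y_Q-y_{Q'}|/\rho)^{-4}b_{Q'},
\]
with a constant independent of $K$. Let $w$ be either $1$ or $w_\Gamma=(1+\dist(\cdot,\Gamma)/\rho)^{-2}$. In both cases $w(y)\le w(y')(1+|y-y'|/\rho)^2$. By Young's inequality, the sum over $Q'$ defines a bounded operator on the weighted $\ell^2$ space. Fix $K$ large enough to absorb this term. Since $\sum\theta_Q^2\lesssim\rho^{2\al-1}$, we obtain
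\begin{equation}\label{e:absorb}
\sum_Qw(y_Q)b_Q^2\lesssim\int w|Su|^2+\rho^{2\al-1}.
\end{equation}

\emph{Step 2: the edge squares.} Let $Q$ be an edge square and $x\in Q\setminus\Gamma$. Then
\[
|u(x)|\lesssim h^{-2}\|u\|_{L^1(Q^*)}+h+|f_1(x)|1_T(x).
\]
For $x\notin T$, this follows by averaging over the disc from Lemma \ref{l:geom} with $r=h/1000$. For $x\in T$, use \eqref{e:between} and average over a disc of this radius just above or below both graphs.

Now square and integrate. We have $w_\Gamma\gtrsim1$ on $Q^*$ and $|f_1|\le1$. Adding the other squares and using \eqref{e:b} and \eqref{e:absorb}, we get
\begin{equation}\label{e:master}
\|u\|^2\lesssim\|Su\|^2+\Big(\frac\rho h\Big)^4\Big(\int w_\Gamma|Su|^2+\rho^{2\al-1}\Big)+h^2+\int_T|f_1|.
\end{equation}

\emph{Step 3: inserting the sampling estimates.} Put $\mu=R_1/n$, so that $1\le\mu\le N/n\le h^{-1/2}$. By Proposition \ref{p:bands},
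\[
\|Su\|\lesssim n^{-\al}+\mu^{1+\kappa}\eta.
\]
If $v$ has its spectrum in $\Lambda_R$, then $\sum\sup|v|^2\lesssim R^2\|v\|^2$, where the sum runs over the dyadic squares of side $1/R$. This is immediate for Walsh functions and is the Plancherel--P\'olya inequality for trigonometric polynomials. By \eqref{e:area}, $w_\Gamma$ has integral $O(\rho/R)$ on each such square. So for $R\le R_1$,
\[
\int w_\Gamma|v|^2\lesssim(R/R_1)\|v\|^2\le(R/R_1)^{\al-1}\|v\|^2.
\]
Summing the bounds of Proposition \ref{p:bands} in $L^2(w_\Gamma)$ gives
\[
\int w_\Gamma|Su|^2\lesssim\mu^{1-\al}n^{-2\al}+\mu^{2+2\kappa}\eta^2 .
\]

Either $R_1=N$, or $N/R_1\le2n^{6\kappa}$ and $\mu\ge n^{2/3}/2$. In both cases $\rho/h\lesssim\mu^{9\kappa}$. Since $40\kappa=\al-1$, the middle term of \eqref{e:master} is at most a multiple of
\[
\mu^{36\kappa+1-\al}n^{-2\al}+\mu^{2+38\kappa}\eta^2+\mu^{63\kappa}h^{2\al-1}
\le n^{-2\al}+\mu^{1+\al}\eta^2+h^\al .
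\]
Finally, $n^{-2\al}\le h^\al$, and Proposition \ref{p:thin} bounds the last term of \eqref{e:master}.\qed

\subsection{Proof of Theorem \ref{t:main}}\label{s:end}

\emph{Upper bound.} Bounded $m$ is trivial. Otherwise choose $n\asymp\sqrt m$ such that admissible sets have at most $m$ elements. Any $g\in\E^\al$ fitting the data satisfies $\|U_\Om(f-g)\|\le2\eta$. Put $N_*=(n^2/\eta^2)^{1/(2\al+1)}$, with $N_*=\infty$ if $\eta=0$.

If $N_*\ge n$, let $N$ be the largest power of two not exceeding $\min\{N_*,n^2\}$. Then $\eta^2\le n^2N^{-2\al-1}$. Every term in Theorem \ref{t:stab} is therefore $O(N^{-\al})=O(n^{-2\al}+N_*^{-\al})$. If $N_*<n$, take $N=n$, which gives $\|f-g\|^2\lesssim N_*^{-\al}+\eta/\sqrt n+\eta^2$. Both cases agree with \eqref{e:rate}.

\emph{Lower bounds.} Fix $\Om$ with $|\Om|\le m$. If $u=f-g$ satisfies $\|U_\Om u\|\le\eta$, then every decoder has worst-case error at least $\|u\|/2$. We construct one such $u$ for each term of \eqref{e:rate}. Below, $c$ is a small constant.

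(1) Take $l\asymp m$ disjoint smooth bumps, with $l\ge4m$, of width $\asymp m^{-1/2}$ and height $cm^{-\al/2}$. All combinations with coefficients in $[-1,1]^l$ lie in $\E^\al$. Vanishing of the measurements imposes at most $2m$ real linear conditions. An extreme point of this section of the cube has at least $l-2m$ coordinates equal to $\pm1$. It gives a function $u$ with zero data and $\|u\|\gtrsim m^{-\al/2}$. This argument applies to arbitrary linear functionals and to every $\al>1$.

(2) For $\eta>0$, let $l=\lceil(m/\eta^2)^{1/(2\al+1)}\rceil$. Along the straight segment of $\partial B_0$, attach $l$ disjoint smooth bumps $B_i$ of width $\asymp1/l$ and height $cl^{-\al}$. Given signs $\sigma_i$, let $f$ be the indicator of $B_0$ enlarged by the bumps with $\sigma_i=1$. Define $g$ in the same way with $\sigma_i=-1$. Then $u=\sum\sigma_i1_{B_i}$ and $\|u\|^2\asymp l^{-\al}$. The basis functions have modulus one, so for independent uniform signs
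\[
\mathbb E\|U_\Om u\|^2\le m\sum_i|B_i|^2\le ml^{-2\al-1}\le\eta^2.
\]

(3) Let $u$ be the difference of the indicators of concentric discs with radii $\frac14+\delta$ and $\frac14$, where $\delta=c\eta m^{-1/4}$. Choose the centre uniformly in $\T^2$. Then $\|u\|^2\asymp\delta$. The decay of the Fourier transform of a circle gives $|\hat u(\zeta)|^2\lesssim\delta^2/(1+|\zeta|)$. For the basis function $b_\xi$,
\[
\mathbb E|\langle u,b_\xi\rangle|^2=\sum_\zeta|\hat u(\zeta)|^2|\hat b_\xi(\zeta)|^2
\lesssim\delta^2\|b_\xi\|_{H^{-1}}\lesssim\frac{\delta^2}{1+|\xi|}.
\]
The last step holds in both bases: for $\xi\ne0$, $b_\xi$ is a partial derivative of a periodic function of size $O(1/|\xi|)$. Summing over at most $m$ distinct indices gives $\mathbb E\|U_\Om u\|^2\lesssim\delta^2\sqrt m$, which is at most $\eta^2$ for small $c$.

(4) Take the constant function $u=\eta$.\qed

\section{Proof of results in Section \ref{s:fourier}}\label{s:proof2}

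\subsection{Proof of Theorem \ref{t:nogo}}
Rotate $B_0$ by a uniformly random angle. Let $(s,t)$ be coordinates centred at the midpoint of its straight segment, in which the set is locally $\{t>0\}$. Let $f_1$ be supported near the origin and equal to a fixed bump $\psi(s)$ for small $|t|$. Let $f$ be $f_1$ times the indicator of this set, and let $g$ be $f_1$ times the indicator of its translate by $\delta$ in the direction $t$. For small $\delta$,
\[
u=f-g=\psi(s)1_{\{0<t\le\delta\}},\qquad\|u\|^2\asymp\delta .
\]
Write $\xi_s$ and $\xi_t$ for the components of $\xi$ in these coordinates. Then
\[
|\hat u(\xi)|\lesssim(1+|\xi_s|)^{-2}\min\{\delta,|\xi_t|^{-1}\}
\lesssim(1+|\xi_s|)^{-1}\min\{\delta,|\xi|^{-1}\}.
\]

For $L\ge1$ we have $\mathbb P(|\xi_s|\le L)\lesssim L/(1+|\xi|)$. So, for a suitable $C$, with probability at least $3/4$ every $\xi\in\Om$ satisfies $|\xi|\le CLm$ or $|\xi_s|>L$. Dyadic summation with the hypothesis on the weights gives
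\begin{align*}
\mathbb E\sum_{|\xi|\le CLm}a_\xi|\hat u(\xi)|^2&\lesssim\delta^2\sum_{|\xi|\le CLm}\frac{a_\xi}{1+|\xi|}\lesssim\delta^2Lm,\\
\mathbb E\sum_{|\xi_s|>L}a_\xi|\hat u(\xi)|^2&\lesssim\frac1L\sum_\xi\frac{a_\xi\min\{\delta,|\xi|^{-1}\}^2}{1+|\xi|}\lesssim\frac\delta L.
\end{align*}
Take $\delta=1/(L^2m)$. By Markov's inequality, some rotation has $\|Hu\|^2\lesssim\|u\|^2/L$. If $L$ is a large multiple of $D^2$, then $D\|Hu\|\le\|u\|/2$.

Applying the decoder to $Hf=Hg+Hu$ gives $\|u\|\le2\sigma+D\|Hu\|$. Hence $\sigma\ge\|u\|/4\gtrsim D^{-2}m^{-1/2}$.\qed

\subsection{Proof of Theorem \ref{t:alg}}
Let $\kappa>0$ be small in terms of $\al$ and $\epsilon$. Constants may now depend on $\kappa$, except those in exponents written $O(\kappa)$. We may assume that $m$ is large. Use (S1) and (S2) with $n\asymp\sqrt m$, and with $R_1$ the largest power of two not exceeding $n^{2-6\kappa}$. Discard any samples beyond the first $m$. An admissible set has none, and we work on that event.

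\emph{Stage 1: $\ell^1$-minimization.} As in the proof of Proposition \ref{p:bands}, the grid values of $\Delta_Rf/(2R)$ are within $CR^{-\al}$ of an $O(R^{1+\kappa})$-sparse vector. This holds for every $\al>1$. Solve the $\ell^1$ problem described after \eqref{e:rip} with $\tau=CR^{-\al}$, and take the real part of the resulting trigonometric polynomial. We obtain $v_R$, of degree at most $R$ in each variable, with
\[
\|\Delta_Rf-v_R\|\lesssim e_R:=(R/n)^{1+\kappa}R^{-\al}.
\]
Then $v=S_nf+\sum_{n<R\le R_1}v_R$ satisfies $\|S_{R_1}f-v\|\lesssim n^{-\al}$.

\emph{Stage 2: local fits.} Use dyadic squares $Q$ of side $\rho\asymp R_1^{\kappa-1}$. Fix a nonnegative bump $\psi$ in the unit square. Let $\Pi_Q$ be the orthogonal projection onto polynomials of degree at most $k$ in $L^2(\psi_Q\,dy)$. Put $\Nq^\#(F)=\Nq(F-\Pi_QF)$. This seminorm is defined by finitely many rescaled test functions, each of which annihilates those polynomials.

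A \emph{model} on $Q$ is a function $p\,1_{\{t>\gamma(s)\}}$. Here $(s,t)$ are orthonormal coordinates centred in $Q^*$, and $p,\gamma$ are polynomials of degree at most $k$ with $\gamma(0)=\gamma'(0)=0$. Their coefficients are bounded by a constant large enough to include the Taylor polynomials arising in $\E^\al$. A model has a bounded number of parameters. Discretize them with mesh $\rho^{\al+1}$, keeping the zero model. In this finite list choose $g_Q$ to minimize $\Nq^\#(v-g_Q)$, up to an error $\rho^\al$. The output is
\[
f^\sharp=g_Q+\Pi_Q(v-g_Q)\quad\text{on }Q.
\]
The convex programs and the integrals are needed only to inverse-polynomial accuracy, and the list has polynomial size. The decoder therefore runs in polynomial time.

\emph{Error analysis.} On $Q$,
\begin{equation}\label{e:split}
f-f^\sharp=\Pi_Q(f-v)+(I-\Pi_Q)(f-g_Q).
\end{equation}
Since $\rho R_1\asymp R_1^\kappa$, each smooth test function satisfies $\|\phi_Q-S_{R_1}\phi_Q\|_{L^1}\lesssim\rho^2R_1^{-\al}$. Hence the first terms in \eqref{e:split} have total $L^2$-norm $O(n^{-\al})$.

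Put $d_Q=\Nq^\#(f-v)$. The vanishing moments give $\rho\,\Nq^\#(F)\lesssim\rho^{k+1}\|\nabla^{k+1}F\|_{L^2(Q^*)}$. Apply this to $F=\Delta_Rf-v_R$ and use Bernstein's inequality. Since $k+1\ge\al$, the resulting sum is dominated by its last term:
\begin{equation}\label{e:dq}
\Big(\sum_Q\rho^2d_Q^2\Big)^{1/2}\lesssim R_1^{-\al}+\sum_{n<R\le R_1}(\rho R)^{k+1}e_R\lesssim n^{1-2\al+O(\kappa)}.
\end{equation}

Near $Q$, every model satisfies the conditions defining $\E^\al$ with larger fixed constants. So Lemma \ref{l:local} applies to $(I-\Pi_Q)(f-g_Q)$.

Suppose that $Q^*$ misses $\partial B$. Comparison with the zero model gives $\Nq^\#(f-g_Q)\lesssim d_Q+\rho^\al$. There are no thin points in $Q$. By Lemma \ref{l:local}(i), the second term of \eqref{e:split} has squared norm $O(\rho^2d_Q^2+\rho^{2+2\al})$ on $Q$.

For the other $O(1/\rho)$ squares, compare with the Taylor model at a point of $\partial B\cap Q^*$. This gives $\Nq^\#(f-g_Q)\lesssim d_Q+\rho^{\al-1}$. By Lemma \ref{l:local}(ii), the squared norm is $O(\rho^2d_Q+\rho^{1+\al})$.

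Summing over $Q$, and using the Cauchy--Schwarz inequality and \eqref{e:dq}, we conclude that
\[
\|f-f^\sharp\|^2\lesssim n^{-2\al}+\rho^\al+n^{2-4\al+O(\kappa)}+\sqrt\rho\,n^{1-2\al+O(\kappa)}\lesssim n^{-2\al+O(\kappa)},
\]
because $\rho\lesssim n^{-2+8\kappa}$. Since $n\asymp\sqrt m$, a sufficiently small $\kappa$ proves the theorem.\qed

\end{document}
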